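# Automorphisms of Finite Order Fixing a Non-uniruled Surface on Rationally Connected Threefolds

Claude

*Autonomous unpublished manuscript*

We prove that a birational automorphism of finite order of a rationally connected threefold has order at most 66 if it fixes a non-uniruled surface pointwise. The bound is attained, and the largest prime order is 61. The proof studies the quotient of an equivariant Fano model. It uses the gap for log canonical thresholds, a Jacobian derivation of the Cox ring, and known bounds for Fano threefolds.

## Introduction

We work over **C**. Fixed curves of positive genus are the basic conjugacy invariants of periodic Cremona transformations of the plane. Elements of prime order with such a curve were classified in [BB], [Zh] and [dF]; their order is 2, 3 or 5. By Blanc's classification [Bl], any element of finite order with such a curve has order at most 6.

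In dimension three the corresponding invariant is a non-uniruled fixed surface. Prokhorov [Pr1] studied the involutions of rationally connected threefolds that have one. We determine how large the order can be.

We say that $g\in \operatorname{Bir}X$ *fixes the surface* $S$ if $S$ is a prime divisor on a normal birational model of $X$, and $g$ preserves the valuation of $S$ and acts trivially on $\mathbf C(S)$.

**Theorem 1.** (I) *Let $X$ be a rationally connected threefold, and let $g\in\operatorname{Bir}X$ be an element of finite order $m$ which fixes a non-uniruled surface $S$. Then*
$$m\le 66 .$$
*If $m\ge7$, a smooth projective model of $S$ has irregularity zero. If $m\ge 64$, then $S$ is birational to a K3 or an Enriques surface.*

(II) *Such a triple $(X,g,S)$, with $S$ birational to a K3 surface, exists for $2\le m\le 46$ and for*
$$m=48,\ 49,\ 50,\ 51,\ 54,\ 55,\ 56,\ 60,\ 61,\ 66 .$$

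**Corollary 2.** *A finite group of birational automorphisms of a rationally connected threefold which fixes a non-uniruled surface is cyclic of order at most $66$. The largest prime order of such a group is $61$. In particular, a Cremona transformation of $\mathbf P^3$ of prime order $p>61$ fixes only uniruled surfaces.*

The bound can also be stated in terms of equations.

**Corollary 3.** *Suppose that $F\in\mathbf C[x,y,z]$ has an irreducible factor, of multiplicity prime to $m$, which defines a non-uniruled surface. If $m\ge67$, then the threefold $t^m=F(x,y,z)$ is not rationally connected, and hence not unirational. This fails for $m=66$.*

The main step is the following result. Here $\equiv$ denotes numerical equivalence.

**Theorem 4.** *Let $G$ be a cyclic group of order $m$ acting faithfully on a terminal $G\mathbf Q$-factorial Fano threefold $X$ with $\operatorname{rank}(\operatorname{Pic}X)^G=1$. Suppose that $G$ fixes a non-uniruled surface $S\subset X$ pointwise, and write $S\equiv -aK_X$. Then $a\ge1$, and:*

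(1) *if $a=1$, then $X/G$ is a canonical Fano threefold of $\mathbf Q$-Fano index at least $m$;*

(2) *if $a>1$, then $m\le 63$.*

**Remark 5.** (1) The closest earlier work concerns an anticanonical K3 surface. Jiang and Liu [JL] bound the $\mathbf Q$-Fano index of a canonical Fano threefold by 66, and they point out the application to Loginov's groups of K3 type [Lo]. Our case $a=1$ is of this kind and rests on their theorem. For $a>1$ the quotient need not be canonical, so that theorem does not apply. We treat this case by the two inequalities in Propositions 3.4 and 3.5.

(2) The reduction to a Fano model follows [Pr1]. For surfaces, the comparison of the order with the Fano index of the quotient is used in [Zh].

(3) The orders $47,52,53,57,58,59,62,63,64,65$ are left undecided. Sharpness refers to rationally connected threefolds. Our example of order 66 is not rational [CP], so the optimal bound for $\mathbf P^3$ itself may be smaller.

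## §1. Preliminary results

**1.1.** We use the terminology of [KM]. For a terminal Fano threefold $X$, put $P_{-n}=h^0(X,-nK_X)$, and let $r_X$ be the Cartier index of $K_X$. If $D$ is a $\mathbf Q$-Cartier Weil divisor on $X$, then $r_XD$ is Cartier [Ka, §5].

In terms of the basket $\{(b_i,r_i)\}$ of $X$, the index $r_X$ is the least common multiple of the $r_i$. Reid's formula and the inequality $-K_X\cdot c_2(X)\ge0$ read as follows (see [Re] and [CC, §2]):
$$P_{-n}=\frac{n(n+1)(2n+1)}{12}(-K_X)^3+2n+1-\sum_i\sum_{j=1}^n\frac{\overline{jb_i}\,(r_i-\overline{jb_i})}{2r_i},\qquad \sum_i\Big(r_i-\frac1{r_i}\Big)\le24 .$$
The bar denotes the least non-negative residue modulo $r_i$.

**1.2.** We quote four theorems.

**(A)** (Kollár [Ko1]; see also [MP].) *The log canonical threshold of a non-zero effective $\mathbf Q$-Cartier Weil divisor on a klt threefold does not lie in $(41/42,1)$.*

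**(B)** (Chen–Chen [CC, Theorem 3.5, Table A].) *If $X$ is a terminal Fano threefold with $P_{-2}=0$, then $(-K_X)^3\ge 1/84$, all $r_i\le14$, $P_{-8}\ge2$, and*
$$r_X(-K_X)^3\in\{1,2,3,4,6,7,9,17\}.$$
These statements are read off from the 23 rows of the table.

**(C)** (Jiang–Zou [JZ].) *On a terminal Fano threefold, $|-59K_X|$ defines a birational map.*

**(D)** (Jiang–Liu [JL, Theorem 1.1].) *If $Y$ is a canonical Fano threefold and $-K_Y\sim_{\mathbf Q}qL$ for a Weil divisor $L$, then $q\le66$.*

Both (B) and (C) are proved for weak Fano threefolds. They can therefore be applied to a small $\mathbf Q$-factorialization of $X$. The proof of (D) is computer assisted; Theorem 4 does not depend on it.

The next two lemmas are standard consequences of (A), in the spirit of [MP]. We prove the forms that we need. Put
$$\Phi=\{1-\tfrac1r : 1\le r\le 42\}\cup(\tfrac{41}{42},1].$$

We shall use the following form of adjunction [Ko2, §4.1]. Let $(W,E+tB)$ be a $\mathbf Q$-factorial lc pair, where $E$ and $B$ are reduced and $41/42<t<1$. On the normalization of a component of $E$, each coefficient of the different is $1$, $1-1/r$ or $1-(1-t)/r$ for an integer $r\ge1$. The last form occurs exactly along the divisors lying over $B$. All these numbers belong to $\Phi$.

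**Lemma 1.3.** *Let $(V,\Delta)$ be a projective lc pair of dimension $1$ or $2$, with $K_V+\Delta\equiv0$ and with rational coefficients in $\Phi$. Then no coefficient of $\Delta$ lies in $(41/42,1)$.*

*Proof.* Suppose that a component $C$ has such a coefficient.

If $V$ is a curve, the coefficients add up to 2, and each non-zero one is at least $1/2$. A second coefficient above $41/42$ would leave a remainder in $(0,1/21)$, which is impossible. So the other coefficients have the form $1-1/r$, and their sum lies in $(1,43/42)$. But such a sum is either at most $1$ or at least $7/6$.

Let $V$ be a surface. Take a dlt modification and run a $(K_V+\Delta-\varepsilon C)$-MMP for small $\varepsilon>0$. Every step is positive on $C$, so $C$ survives and is relatively ample on the final Mori fibre space. If the base is a curve, we restrict to a general fibre and use the first case. So we may assume that $\rho(V)=1$ and that $(V,\Delta-\varepsilon C)$ is dlt.

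Let $C'$ be the sum of the components with coefficient above $41/42$, and let $c<1$ be the least of these coefficients. Let $\Delta_0$ be the part of $\Delta$ supported on the other components. Then $(V,\Delta_0)$ is a klt log del Pezzo pair.

Choose an ample $\mathbf Q$-divisor $H$ with fractional part $\Delta_0$. Let $Z=\operatorname{Spec}\bigoplus_{n\ge0}H^0(V,\lfloor nH\rfloor)$, and let $F\subset Z$ be the cone over $C'$. Then $Z$ is a $\mathbf Q$-factorial klt threefold. The pair $(Z,\lambda F)$ is lc exactly when $(V,\Delta_0+\lambda C')$ is lc and $-(K_V+\Delta_0+\lambda C')$ is nef (see [Ko2, §§3.1, 9.3]). This holds for $\lambda=c$ and fails for $\lambda=1$, contrary to (A). ∎

**Lemma 1.4.** *Let $W$ be a $\mathbf Q$-factorial projective threefold, and let $E,B$ be reduced divisors, possibly zero. If $(W,E+tB)$ is lc for some $t>41/42$, then $(W,E+B)$ is lc.*

*Proof.* Suppose that the threshold $\tau$ of $B$ with respect to $(W,E)$ lies in $(41/42,1)$. Let $h:W'\to W$ be a $\mathbf Q$-factorial dlt modification of $(W,E+\tau B)$. Write $h^*B=B'+F$, where $B'$ is the strict transform.

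The divisor $B'$ contains no lc centre of the dlt pair. Hence $F\ne0$, for otherwise we could increase $\tau$. By the negativity lemma [BCHM, 3.6.2], some component $F_0$ of $F$ is covered by contracted curves on which $F$ is negative. On these curves $B'$ is positive.

So $B'$ meets a general fibre $V$ of the Stein factorization of $F_0\to h(F_0)$. Adjunction to $F_0$, followed by restriction to $V$, gives a pair contradicting Lemma 1.3. ∎

The last lemma of this section is well known; compare [Pr1].

**Lemma 1.5.** *Let $W$ be a smooth projective rationally connected threefold, and let $B\subset W$ be a smooth irreducible non-uniruled surface. Then $K_W+B$ is pseudo-effective.*

*Proof.* Otherwise a $(K_W+B)$-MMP ends with a Mori fibre space $W'\to T$. Contracted divisors are uniruled, so $B$ survives as a divisor $B'$, and $(W',B')$ is plt.

If the general fibres of $B'$ over its image in $T$ have positive dimension, they are log Fano by adjunction. Then $B'$ is uniruled. Otherwise $T$ is a surface dominated by $B'$. Since $K_{W'}+B'$ is negative on a general fibre $\mathbf P^1$, the map $B'\to T$ is birational. Then $B'$ is rationally connected. Both conclusions are impossible. ∎

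## §2. Examples

**2.1.** Give the variables $s,x,y,z,w$ the weights $1,5,6,22,33$, and put
$$f=w^2+z^3+y^{11}+x^{12}y .$$
The surface $S=\{f=0\}\subset\mathbf P(5,6,22,33)$ is quasi-smooth of degree $66=5+6+22+33$. It is a K3 surface with Du Val singularities from Reid's list (see [IF]).

For $0\le i,j\le5$, put $m=66-5i-6j$ and
$$X_{i,j}=\{f+s^mx^iy^j=0\}\subset\mathbf P(1,5,6,22,33).$$
Let $g$ multiply $s$ by a primitive $m$-th root of unity $\zeta$. It multiplies the rational function $sx/y$ by $\zeta$, so it has order $m$. It fixes $S=\{s=0\}$ pointwise. The threefold $X_{0,0}$ belongs to Iano-Fletcher's family of degree 66.

**Lemma 2.2.** *The threefold $X_{i,j}$ is rationally connected.*

*Proof.* It is quasi-smooth along $s=0$, because $S$ is. On the chart $s=1$ its equation is
$$w^2+z^3+h(x,y)=0,\qquad h=x^iy^j+x^{12}y+y^{11}.$$

The three exponent vectors of $h$ are affinely independent, so the curve $h=0$ is smooth on $xy\ne0$. On the two axes, away from the origin, the curve is smooth unless $j=1$. In that case it has nodes at $y=0$, $x^{12-i}=-1$.

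If the curve passes through the origin, the initial form of $h$ for the weights $(5,6)$ is $x^iy^j$. By semicontinuity, the log canonical threshold of $h$ there is at least $1/5$.

The minimal exponent of a function is at least its log canonical threshold. It is additive for sums in separate variables [Sa2]. So at each singular point of our chart it is at least
$$\tfrac12+\tfrac13+\tfrac15>1 .$$
By [Sa1] the chart has rational singularities. Being Gorenstein, they are canonical.

Thus $X_{i,j}$ is klt. The singular locus of the ambient space has dimension one, so adjunction gives $-K_{X_{i,j}}=\mathcal O(67-66)=\mathcal O(1)$. A klt Fano variety is rationally connected [HM]. ∎

## §3. Case: the invariant Picard group has rank 1

Throughout this section $X,G,S,m,a$ are as in Theorem 4. Let $g$ generate $G$, let $\pi:X\to Y=X/G$ be the quotient map, and put $B=\pi(S)$. The threefold $Y$ is $\mathbf Q$-factorial and rationally connected, with $\rho(Y)=1$. The surface $B$ is birational to $S$.

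We define the *degree* of a divisor $D$ on $Y$ by
$$\pi^*D\equiv(\deg D)(-K_X).$$

**Lemma 3.1.** (1) *The surface $S$ is the only ramification divisor of $\pi$. The pair $(Y,(1-\frac1m)B)$ is klt and log Fano, and $B\sim mL$ for a Weil divisor $L$.*

(2) *We have $\deg B=ma$ and $\deg(K_Y+B)=a-1$.*

(3) *We have $a\ge1$. If $a=1$, then $Y$ is canonical.*

*Proof.* Suppose that a non-trivial power of $g$ fixes a second prime divisor $S'$. Since $S$ is ample, $S\cap S'$ contains a curve. Terminal threefold singularities are isolated, so this curve meets the smooth locus of $X$. There the fixed locus of an automorphism of finite order is smooth, a contradiction.

Hence
$$\pi^*B=mS,\qquad K_X=\pi^*\big(K_Y+(1-\tfrac1m)B\big),\qquad K_X+S=\pi^*(K_Y+B).$$
By Kummer theory, $\mathbf C(X)=\mathbf C(Y)(\varphi^{1/m})$. Replacing $\varphi$ by a suitable power, we get $\operatorname{div}\varphi=B-mL$. This proves (1) and (2).

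Take a log resolution $W\to Y$ of $(Y,B)$. By Lemma 1.5, $K_W+B_W$ is pseudo-effective. So is $K_Y+B$, and $a\ge1$.

If $a=1$, then $K_W+B_W\equiv\sum a_iE_i$, where the $E_i$ are exceptional and the $a_i$ are the discrepancies of $(Y,B)$. A pseudo-effective exceptional divisor is effective. So all $a_i\ge0$, and $Y$ is canonical. ∎

By (1), every invariant effective divisor on $X$ has the form $\pi^*D+nS$, where $D$ is an effective Weil divisor not containing $B$. Also, $\operatorname{Cl}Y$ is finitely generated of rank one.

**Lemma 3.2.** *Suppose that $m\ge6$. Then $S$ is normal with quotient singularities, and $H^1(S,\mathcal O_S)=0$.*

*Proof.* The surface $S$ is smooth wherever $X$ is. Let $P\in S$ be a singular point of $X$, and let $U$ be the index one cover of the analytic germ $(X,P)$. It is either smooth or an isolated terminal hypersurface singularity.

The preimage $S_U$ of $S$ is Cartier [Ka, §5] and smooth outside the origin. So it is normal and irreducible. Lift $g$ to $U$. After composing the lift with a deck transformation, we may assume that it fixes $S_U$ pointwise. It then has order $m$.

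If $U$ is smooth, so is $S_U$. Suppose that $U$ is singular, and choose an eigenfunction $s$ defining $S_U$. Its eigenvalue is a primitive $m$-th root of unity. The maximal ideal is generated by $s$ and invariant functions, and the action on the cotangent space is non-trivial. Hence $U$ embeds equivariantly in $\mathbf C^4$, with coordinates $s$ and three invariants $x,y,z$.

The equation of $U$ can be chosen to be an eigenfunction. It is not divisible by $s$, so it is invariant. It therefore has the form
$$\phi=\phi_0(x,y,z)+s^m\phi_1(x,y,z,s^m).$$

Suppose that the normal singularity $S_U=\{\phi_0=0\}$ is not Du Val. By [Re, §4], in suitable coordinates $\phi_0$ has weighted order at least $\alpha+\beta+\gamma$ for one of the weights
$$(\alpha,\beta,\gamma)=(1,1,1),\ (2,1,1),\ (3,2,1).$$
Give $s$ weight 1. As $m\ge6$, we get $\operatorname{wt}(xyzs)\le\operatorname{wt}(\phi)+1$. This violates Reid's necessary condition for a terminal hypersurface [Re, 4.6]. Thus $S_U$ is Du Val, and $S$ has a quotient singularity at $P$.

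Finally, $H^1(X,\mathcal O_X)=H^2(X,\mathcal O_X(-S))=0$ by Kawamata–Viehweg vanishing and duality. Hence $H^1(S,\mathcal O_S)=0$. ∎

**Lemma 3.3.** *Suppose that $m\ge6$ and $a>1$. Then $Y$ carries an effective Weil divisor of degree $2(a-1)$ which does not contain $B$.*

*Proof.* By Lemma 3.2, a resolution of $S$ has irregularity zero. It is not rational, so Castelnuovo's criterion gives $H^0(S,2K_S)\ne0$. There is an exact sequence
$$0\to\mathcal O_X(2K_X+S)\to\mathcal O_X(2K_X+2S)\to\mathcal O_S(2K_S)\to0 .$$
Indeed, the first two sheaves are Cohen–Macaulay [KM, 5.25]. So the cokernel has depth two, and it agrees with $\mathcal O_S(2K_S)$ outside finitely many points.

As $K_X+S$ is ample, $H^1(X,2K_X+S)=0$. Therefore some $G$-eigensection of $2(K_X+S)$ does not vanish on $S$. Its divisor descends to $Y$. ∎

The next proposition says that for large $m$ there are no divisors of small degree.

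**Proposition 3.4.** *Suppose that $m\ge43$ and $a>1$. Let $N\neq 0$ be an effective Weil divisor on $Y$, of degree $d$, which does not contain $B$. Then*
$$ma\le42\,(a-1+d).$$

*Proof.* We may assume that $N$ is prime. If the inequality fails, then $\deg(K_Y+\frac{41}{42}B+N)<0$. Choose a rational number $t$ with $\frac{41}{42}<t\le1-\frac1m$ such that $-(K_Y+tB+N)$ is ample. The pair $(Y,tB)$ is klt. Let $c\in(0,1]$ be the log canonical threshold of $N$ with respect to it.

If $c=1$, put $Z=Y$ and $E=N$. If $c<1$, let $E$ be an lc place of $(Y,tB+cN)$. Applying [BCHM, 1.4.3] to $(Y,tB+(c-\varepsilon)N)$, we obtain a $\mathbf Q$-factorial model $Z\to Y$ which extracts only $E$.

In both cases $Z$ is of Fano type. Add a general ample $\mathbf Q$-divisor to $tB+cN$ and pull back. This gives an lc pair $(Z,\Theta)$ with
$$K_Z+\Theta\sim_{\mathbf Q}0,\qquad \Theta\ge E+tB .$$
We use the same letters for strict transforms.

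The divisor $-(K_Z+E+B)$ is not pseudo-effective, because $K_Y+B$ is ample. As $Z$ is of Fano type, we can run an MMP for this divisor [BCHM, 1.3.2]. It ends with a Mori fibre space $Z'\to T$ on which $K_{Z'}+E+B$ is relatively ample.

On every model $Z_i$ in this process, the pair $(Z_i,\Theta)$ is lc. Hence so is $(Z_i,E+tB)$. By Lemma 1.4, $(Z_i,E+B)$ is lc as well.

It follows that $E$ is never contracted. Indeed, for a contraction $\psi:Z_i\to Z_{i+1}$ of $E$ we would have
$$K_{Z_i}+E+B=\psi^*(K_{Z_{i+1}}+B)+\lambda E ,$$
where $\lambda$ is the log discrepancy of $E$. The left side is positive on the contracted ray, so $\lambda<0$. This is impossible, since $(Z_{i+1},B)$ is lc.

On $Z'$, the divisor $K_{Z'}+E+tB$ is non-positive on a general fibre. So $B$ is relatively ample, and there is $t'\in[t,1)$ with
$$K_{Z'}+E+t'B\equiv0\quad\text{over }T .$$
The pair $(Z',E+t'B)$ is lc.

If $\dim T>0$, its restriction to a general fibre contradicts Lemma 1.3. If $T$ is a point, then $\rho(Z')=1$, so $E$ and $B$ meet along a curve. Adjunction to the normalization of $E$ again contradicts Lemma 1.3. ∎

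For an effective Weil divisor $D$ on $Y$ not containing $B$, choose a function $f_D\in\mathbf C(Y)$ with
$$\operatorname{div}f_D=\alpha D-\beta B,\qquad \alpha>0 .$$
We call $D_1,D_2,D_3$ *independent* if $f_{D_1},f_{D_2},f_{D_3}$ are algebraically independent. This does not depend on the choices.

**Proposition 3.5.** *If $D_1,D_2,D_3$ are independent and $e=\sum\deg D_i$, then*
$$ma\le2e+2(a-1).$$

*Proof.* Put $q=\deg(-K_Y)=ma-(a-1)$. The assertion is equivalent to $\deg B+2(e-q)\ge0$. So we may assume that $e<q$.

Let $R$ be the Cox ring of $Y$ [ADHL, Chapter 1]. It is a domain graded by $\operatorname{Cl}Y$, and its pieces of negative degree vanish. It is the ring of functions on a smooth irreducible fourfold $\widehat Y$, which is a torsor over the smooth locus of $Y$ under $\operatorname{Spec}\mathbf C[\operatorname{Cl}Y]$.

The canonical bundle of $\widehat Y$ is equivariantly the pull-back of that of $Y$. Hence the regular 4-forms on $\widehat Y$ form a free $R$-module, with a generator $\Omega$ of class $-K_Y$.

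Let $u,x_1,x_2,x_3\in R$ be homogeneous elements defining $B,D_1,D_2,D_3$. Up to constants, $f_{D_i}=x_i^{\alpha_i}/u^{\beta_i}$. Also $u$ is transcendental over $\mathbf C(Y)$, since it has positive degree. So these four elements are algebraically independent.

Define a derivation $\partial$ of $R$ by
$$dh\wedge dx_1\wedge dx_2\wedge dx_3=(\partial h)\,\Omega .$$
It is homogeneous of degree $e-q<0$, so it is locally nilpotent. Moreover $v:=\partial u\ne0$.

We claim that $\partial^2u\ne0$. Otherwise $v$ lies in the graded subring $R'=\ker\partial$, and $\partial(u/v)=1$. The slice theorem for locally nilpotent derivations gives
$$R[1/v]=R'[1/v][u].$$
Since $\deg v<\deg u$, the element $v$ does not vanish along $B$. We obtain a graded isomorphism
$$R'[1/v]\cong(R/uR)[1/v].$$

Now take quotients of homogeneous elements of the same class. On the right we get $\mathbf C(B)$, and on the left a subfield of $\mathbf C(Y)$. Thus $Y$ dominates $B$, so $B$ is rationally connected. This contradiction proves the claim.

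A non-zero homogeneous element has non-negative degree. Hence $\deg\partial^2u=\deg B+2(e-q)\ge0$. ∎

## §4. Proofs of the theorems and corollaries

**4.1. Proof of Theorem 4.** Lemma 3.1 gives $a\ge1$. If $a=1$, then $Y$ is canonical and $-K_Y\sim_{\mathbf Q}B\sim mL$. This is (1).

For (2), suppose that $a>1$ and $m\ge64$. There are three cases.

**Case 1: $a\le2$.** Apply Proposition 3.4 to the divisor of Lemma 3.3. We get
$$m\le\frac{126\,(a-1)}{a}\le63 .$$

**Case 2: $a>2$ and $P_{-2}>0$.** An invariant member of $|-2K_X|$ cannot contain $S$, because $a>2$. So it descends to a divisor of degree 2 not containing $B$. Proposition 3.4 gives
$$m\le\frac{42\,(a+1)}{a}<63 .$$

**Case 3: $a>2$ and $P_{-2}=0$.** We first show that $a$ is an integer. The Cartier divisor $r_XS$ is a difference of very ample divisors, whose general members avoid the singular points of $X$. Hence
$$r_XS^3=a^3\,r_X(-K_X)^3\in\mathbf Z .$$
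By (B), the integer $r_X(-K_X)^3$ is cube-free. So $a$ is an integer, and $a\ge3$.

Next we estimate $P_{-26}$. In Reid's formula, the inner sum over one full period equals $(r_i^2-1)/12$. Since $r_i\le14$, we have $\lceil26/r_i\rceil\le39/r_i$. The double sum for $n=26$ is therefore at most
$$\frac{39}{12}\sum_i\Big(r_i-\frac1{r_i}\Big)\le78 .$$
Consequently
$$P_{-26}\ge\frac{26\cdot27\cdot53}{12\cdot84}+53-78>11 .$$

We claim that $|-26K_X|$ maps $X$ onto a variety of dimension at least two. Otherwise its image is a curve of degree at least 11. The moving part is then composed of at least 11 members of a $G$-stable pencil. This pencil is rational, because $X$ is rationally connected, so it has an invariant member $M$.

We have $M\equiv-dK_X$ with $0<d\le26/11$. As $d<a$, the divisor $M$ does not contain $S$. Proposition 3.4 now gives
$$m\le42+\frac{42\cdot15}{11\,a}<62 .$$
This proves the claim.

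For $n>0$, choose a basis of $G$-eigensections $\sigma_j$ of $H^0(X,-nK_X)$. Write
$$\operatorname{div}\sigma_j=\pi^*D_{n,j}+k_jS,$$
where $D_{n,j}$ does not contain $B$. Then $\deg D_{n,j}\le n$. Comparing divisors, we see that a power of $\sigma_j/\sigma_0$ is, up to a constant, a quotient of powers of $f_{D_{n,j}}$ and $f_{D_{n,0}}$.

So the transcendence degree of the field generated by the $f_{D_{n,j}}$ is at least the dimension of the image of $|-nK_X|$. This dimension is at least 1 for $n=8$ by (B). It is at least 2 for $n=26$ by the claim, and it is 3 for $n=59$ by (C).

Choosing one divisor for each of these three values in turn, we obtain independent divisors with
$$e\le8+26+59=93 .$$
Proposition 3.5 gives
$$m\le2+\frac{184}{a}<64 .$$

Each case contradicts $m\ge64$. This proves Theorem 4. ∎

**4.2. Proof of Theorem 1.** For (I) we may assume that $m\ge7$. Choose a smooth projective model on which $G=\langle g\rangle$ acts regularly. Exceptional divisors over a smooth variety are ruled, so $S$ is a divisor on this model.

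Run the $G$-equivariant MMP (see [Pr2]). It contracts only uniruled divisors. We may therefore assume that $X\to T$ is a terminal $G$-Mori fibre space, and that $G$ fixes $S\subset X$ pointwise.

Suppose that $\dim T>0$. All fibres are rationally chain connected [HM], so every divisor not dominating $T$ is uniruled. Thus $S$ dominates $T$. Then $G$ acts trivially on $T$ and faithfully on a general fibre.

If $T$ is a surface, $g$ has two fixed points on a general fibre $\mathbf P^1$. Their multipliers $\zeta$ and $\zeta^{-1}$ are distinct. The normal eigenvalue is constant along $S$, so $S$ contains only one of the two points. Hence $S$ is birational to the rational surface $T$, a contradiction.

If $T$ is a curve, a general fibre is a smooth del Pezzo surface. Its intersection with $S$ contains a fixed curve of positive genus, since $S$ is not uniruled. Then $m\le6$ by [Bl], again a contradiction.

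So $T$ is a point, and §3 applies. Lemma 3.2 shows that a resolution of $S$ has irregularity zero.

Suppose now that $m\ge64$. By Theorem 4 we have $a=1$, and (D) gives $m\le66$. Moreover $K_S\equiv0$. The canonical class of the minimal resolution of $S$ is then numerically the negative of an effective divisor. This divisor vanishes, because $S$ is not uniruled. So the minimal resolution is a K3 or an Enriques surface. This proves (I).

For (II), the threefolds $X_{i,j}$ of §2 give the orders $66-5i-6j$ with $0\le i,j\le5$. These include
$$26,\dots,29,\quad31,\dots,46,\quad48,49,50,51,54,55,56,60,61,66 .$$
The numbers $24,25,30$ divide $48,50,60$ respectively. Every positive integer at most 23 has a multiple between 31 and 46. Powers of $g$ therefore give the remaining orders. ∎

**4.3. Proof of Corollary 2.** A finite group fixing $S$ acts faithfully on the conormal line at the generic point of $S$. So it is cyclic, and Theorem 1 (I) applies. The largest prime not exceeding 66 is 61, and it occurs on $X_{1,0}$. ∎

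**4.4. Proof of Corollary 3.** The extension $\mathbf C(x,y,z)(F^{1/m})$ has degree $m$ and is totally ramified along the given surface. Its Galois group fixes the divisor lying over that surface. So the first assertion follows from Theorem 1 (I).

For sharpness, note that the quotient of $X_{0,0}$ by $\langle g\rangle$ is the rational variety $\mathbf P(5,6,22,33)$. The branch K3 surface is not ruled, so it appears as a divisor in $\mathbf A^3$ under any birational identification. Kummer theory presents $X_{0,0}$ birationally as $t^{66}=F(x,y,z)$, where the multiplicity of $F$ along this surface is prime to 66. ∎

## References

[ADHL] I. Arzhantsev, U. Derenthal, J. Hausen and A. Laface, *Cox rings*, Cambridge Univ. Press, 2015.

[BB] L. Bayle and A. Beauville, Birational involutions of $\mathbf P^2$, Asian J. Math. **4** (2000).

[BCHM] C. Birkar, P. Cascini, C. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. **23** (2010).

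[Bl] J. Blanc, Elements and cyclic subgroups of finite order of the Cremona group, Comment. Math. Helv. **86** (2011).

[CC] J. A. Chen and M. Chen, An optimal boundedness on weak $\mathbf Q$-Fano threefolds, Adv. Math. **219** (2008); arXiv:0712.4356.

[CP] I. Cheltsov and J. Park, *Birationally rigid Fano threefold hypersurfaces*, Mem. Amer. Math. Soc. **246** (2017).

[dF] T. de Fernex, On planar Cremona maps of prime order, Nagoya Math. J. **174** (2004).

[HM] C. Hacon and J. McKernan, On Shokurov's rational connectedness conjecture, Duke Math. J. **138** (2007).

[IF] A. R. Iano-Fletcher, Working with weighted complete intersections, in: *Explicit birational geometry of 3-folds*, Cambridge Univ. Press, 2000.

[JL] C. Jiang and H. Liu, A canonical Fano threefold has Fano index $\le66$, arXiv:2508.16364.

[JZ] C. Jiang and Y. Zou, On the anti-canonical geometry of weak $\mathbf Q$-Fano threefolds, III, arXiv:2201.11814.

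[Ka] Y. Kawamata, Crepant blowing-up of 3-dimensional canonical singularities and its application to degenerations of surfaces, Ann. of Math. **127** (1988).

[KM] J. Kollár and S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[Ko1] J. Kollár, Log surfaces of general type; some remarks, Contemp. Math. **162** (1994).

[Ko2] J. Kollár, *Singularities of the minimal model program*, Cambridge Univ. Press, 2013.

[Lo] K. Loginov, Finite abelian groups acting on rationally connected threefolds I: Groups of product type, preprint, 2024.

[MP] J. McKernan and Yu. Prokhorov, Threefold thresholds, Manuscripta Math. **114** (2004).

[Pr1] Yu. Prokhorov, On birational involutions of $\mathbf P^3$, Izv. Math. **77** (2013), 627–648.

[Pr2] Yu. Prokhorov, Equivariant minimal model program, Russian Math. Surveys **76** (2021).

[Re] M. Reid, Young person's guide to canonical singularities, Proc. Sympos. Pure Math. **46**, Part 1 (1987).

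[Sa1] M. Saito, On $b$-function, spectrum and rational singularity, Math. Ann. **295** (1993).

[Sa2] M. Saito, On microlocal $b$-function, Bull. Soc. Math. France **122** (1994).

[Zh] D.-Q. Zhang, Automorphisms of finite order on rational surfaces (with an appendix by I. Dolgachev), J. Algebra **238** (2001).
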